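\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\mathrm{curl}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bd}{\mathbf{d}}

\title[A Hardy inequality and stability for the Maxwell system]{A Hardy inequality
for $H(\mathrm{curl})$ spaces and stability in the direct EM scattering problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

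\begin{abstract}
Liu, Rondi and Xiao proved that time-harmonic electromagnetic waves depend
continuously on a nonsmooth perfectly conducting scatterer and on a piecewise
Lipschitz medium, and that they obey bounds which are uniform in both. We give a
simpler proof of these results, under the same or weaker assumptions.

Mosco convergence of $H(\mathrm{curl})$ spaces and higher integrability of
solutions are replaced by one elementary fact: up to a gradient, a field with
vanishing tangential trace satisfies Hardy's inequality. Existence of the
solutions comes out of the same argument.
\end{abstract}

\maketitle

\section{Introduction}

Let a time-harmonic electromagnetic plane wave $(\bE^i,\bH^i)$, of wavenumber
$k>0$, meet a perfect conductor $\Sigma\subset\R^3$, a compact set with connected
complement. If the surrounding medium has permittivity $\epsilon$ and permeability
$\mu$, the total fields solve
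\begin{equation}\label{scat}
\left\{\begin{array}{ll}
\nabla\wedge\bE-\rmi k\mu\bH=0,\quad \nabla\wedge\bH+\rmi k\epsilon\bE=0
 &\text{in }G=\R^3\setminus\Sigma\\
(\bE,\bH)=(\bE^i,\bH^i)+(\bE^s,\bH^s)&\text{in }G\\
\nu\wedge\bE=0&\text{on }\partial G\\
x\wedge\bH^s(x)+|x|\bE^s(x)\to0&\text{as }|x|\to\infty,
\end{array}\right.
\end{equation}
the last line being the Silver-M\"uller radiation condition.

The main theorem of Liu, Rondi and Xiao, \cite[Theorem~5.6]{LRX}, says that the
solution of \eqref{scat} is continuous with respect to all the data, when $\Sigma$
varies in the Hausdorff distance and $(\epsilon,\mu)$ in $L^p$. It is accompanied by
uniform bounds, \cite[Theorem~5.5]{LRX}, on which their logarithmic estimates for
the inverse problem are built. The scatterers may consist of solid parts and of
screens, possibly meeting one another, and the media may be anisotropic and
discontinuous. The purpose of this paper is to prove both theorems more simply.
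Results of \cite{LRX} are numbered as in the version of March 2016.

When $\Sigma_n\to\Sigma$, one has to show that weak limits of solutions satisfy the
boundary condition, and that no energy is lost near the moving boundary. The proof
in \cite{LRX}, the only one we know in this generality, follows the acoustic
analysis of Menegatti and Rondi, \cite{MR}, and develops a separate theory for each
point. The first is Mosco convergence of $H(\curl)$ spaces. It uses reflections, a
capacity argument at the edges, and the density of bounded fields in
$H(\curl)$.\footnote{In the March 2016 version this density is derived from the
assertion that the truncated field $Mv/|v|$ has zero gradient where $|v|>M$. For
vector fields that assertion fails, since the direction of $v$ may vary. We have not
compared the journal version on this point. The density statement is not used here.}
The second is a uniform $L^p$ estimate with $p>2$. It uses a regularity theorem of
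Druet, further reflections, and a bound on the number of local components of $G$.
In addition, existence of solutions is taken from the theory of Picard, Weck and
Witsch, \cite{PWW}, after checking the Rellich and Maxwell compactness properties.

We neither use nor reprove any of these results. Let
$\rho=\min\{1,\dist(\cdot,\Sigma)\}$. We show in Theorem~\ref{hardy} that any
$u\in H_0(\curl,G)$ can be written as
\begin{equation}\label{idea}
u=w+\nabla\varphi,\qquad
\|w/\rho\|_{L^2(G)}+\|\varphi/\rho\|_{L^2(G)}\leq C\|u\|_{H(\curl,G)}.
\end{equation}
If the boundary is flat, we let $\varphi$ be the integral of the normal component
of $u$ along normal lines. Then $w$ is an integral of components of
$\nabla\wedge u$, and \eqref{idea} is Hardy's inequality in one variable. This
settles both points. First, $\rho$ converges uniformly when $\Sigma$ converges, so
the decomposition passes to weak limits, and it encodes the boundary condition.
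Second, $\epsilon\bE$ is divergence free, so the gradient does not contribute to the
electric energy, while $w$ is $O(t)$ in $L^2$ on the layer $\{\rho<t\}$. Outside the
layer, the classical div-curl lemma applies.

Several of the ingredients have well-known precedents. The choice of $\varphi$ is the
axial gauge, familiar from the proof of the Poincar\'e lemma. On a fixed Lipschitz
domain, \eqref{idea} also follows from the regular decomposition of $H_0(\curl)$,
see \cite{BS,PZ}, and the scalar Hardy inequality. The advantage of \eqref{idea} is
that, unlike $H^1$ regularity of $w$, it survives bi-Lipschitz changes of variables.
The use of such changes of variables for Maxwell compactness goes back to Picard,
\cite{Pic}. Hardy's inequality was applied to domain perturbations of scalar
Dirichlet problems by Davies, \cite{Dav}. The div-curl lemma is due to Murat and
Tartar, \cite{Mur,Tar}, and Pauly, \cite{Pau}, deduced from Maxwell compactness a
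version valid up to the boundary of a fixed domain. For smoother cavities, stability
has also been obtained from uniform Gaffney inequalities, \cite{LZ}. From
\cite{MR,LRX} we keep the normalisation argument which turns compactness and
uniqueness into bounds, and our treatment of the coefficients follows
\cite{BCT,LRX}.

Besides textbook material, we quote two results, both quoted in \cite{LRX} as well.
They are unique continuation for Lipschitz coefficients, \cite{NW}, and the
Hausdorff compactness of a class of surfaces, \cite{MR}. Both serve only to handle
the medium, and neither is applied to the scatterer.

The paper is organised as follows. Section~\ref{sec2} fixes the notation and the
notion of solution. Section~\ref{sec3} contains three standard properties of
solutions and the classes of scatterers. In Section~\ref{sec4}, which is the new
part of the proof, we establish \eqref{idea} and a div-curl lemma on varying
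domains. The uniform bounds, Theorem~\ref{bounds}, and the stability result,
Theorem~\ref{stability}, are in Section~\ref{sec5}. Two lemmas on the admissible
data are proved in the Appendix.

\section{The electromagnetic scattering problem}\label{sec2}

\subsection{Notations and conditions}

We fix positive constants $r$, $L$, $R_0$, $\tilde C$, $r_1<r$,
$\lambda_0<1<\lambda_1$, $\underline k<\overline k$, and nondecreasing
left-continuous functions $\omega,\delta:(0,+\infty)\to(0,+\infty)$. These are the
\emph{a priori data}. We write $B_s(x)$ for an open ball, $B_s=B_s(0)$,
$\|\cdot\|_D$ for the norm of $L^2(D)$, and
$\langle u,v\rangle=\int_{\R^3}\overline u\cdot v$. A bijection $T$ between open sets
is \emph{bi-$W^{1,\infty}$ with constant $\tilde C$} if $T$ and $T^{-1}$ are locally
Lipschitz and their Jacobian matrices are bounded in norm by $\tilde C$.

Throughout, $\Sigma$ is a compact subset of $\overline{B_{R_0}}$, and
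\[
G=\R^3\setminus\Sigma,\qquad \rho(x)=\min\{1,\dist(x,\Sigma)\}.
\]
In the same way $G_n$ and $\rho_n$ correspond to $\Sigma_n$. Convergence of compact
sets is meant in the Hausdorff distance, the empty set being an isolated point. If
$\Sigma_n\to\Sigma$, then $\rho_n\to\rho$ uniformly. In particular, each compact
subset of $G$ lies in $G_n$ for large $n$. Functions on $G$, and their derivatives
computed in $G$, are extended by zero on $\Sigma$.

The space $H(\curl,G)$ consists of the $u\in L^2(G,\mathbb C^3)$ with
$\nabla\wedge u\in L^2(G,\mathbb C^3)$, and has the graph norm. The closure in it of
$C_0^\infty(G,\mathbb C^3)$ is $H_0(\curl,G)$, which contains $\nabla H^1_0(G)$. We
regard $H^1_0(G)$ and $H_0(\curl,G)$ as closed subspaces of $H^1(\R^3)$ and
$H(\curl,\R^3)$. Thus any $u\in H_0(\curl,G)$ vanishes almost everywhere on
$\Sigma$, together with its curl computed in $\R^3$, and
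\begin{equation}\label{green}
\langle\nabla\wedge u,\phi\rangle=\langle u,\nabla\wedge\phi\rangle
\quad\text{for any }\phi\in H(\curl,G).
\end{equation}

\begin{rem}\label{samedef}
Identity \eqref{green} characterises $H_0(\curl,G)$. Indeed, let
$u\in H(\curl,G)$ satisfy \eqref{green} and be orthogonal to $H_0(\curl,G)$. Then
$\nabla\wedge\nabla\wedge u=-u$ in $G$, and the choice $\phi=\nabla\wedge u$ gives
$\|\nabla\wedge u\|_G^2=-\|u\|_G^2$, so $u=0$.
\end{rem}

The coefficients $\epsilon$ and $\mu$ are always measurable functions on $\R^3$,
with values in the real symmetric $3\times3$ matrices, such that
\begin{equation}\label{ell}
\lambda_0I_3\leq\epsilon,\mu\leq\lambda_1I_3\ \text{ in }\R^3,\qquad
\epsilon=\mu=I_3\ \text{ outside }\overline{B_{R_0}}.
\end{equation}

\subsection{Mathematical formulation}

We abbreviate $\bF=(\bE,\bH)$. The plane wave with polarisation $\bp\in\R^3$ and
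direction $\bd\in\mathbb S^2$ is
\[
\bF^i(x)=\rmi k\,\rme^{\rmi kx\cdot\bd}
\big((\bd\wedge\bp)\wedge\bd,\ \bd\wedge\bp\big),
\]
and $\bF^s=\bF-\bF^i$. A \emph{solution with data}
$\theta=(\Sigma,\epsilon,\mu,k,\bp,\bd)$ is a field
$\bF\in L^2_{loc}(\R^3,\mathbb C^6)$ which vanishes on $\Sigma$, solves the Maxwell
equations in $G$ in the sense of distributions, satisfies the radiation condition in
\eqref{scat}, and is such that
\begin{equation}\label{bc}
\zeta\bE\in H_0(\curl,G)\quad\text{for any }\zeta\in C_0^\infty(\R^3).
\end{equation}
By Remark~\ref{samedef} and the product rule, \eqref{bc} means that $\bE$ satisfies
\eqref{green} for all $\phi$ with bounded support. This is the boundary condition as
formulated in \cite{LRX}.

To prove existence, we also allow $k$ with $\Re k>0$ and $\Im k>0$. For such $k$ the
radiation condition is replaced by $\bF^s\in L^2(G,\mathbb C^6)$.

Outside $\overline{B_{R_0}}$, a solution of the Maxwell equations is smooth and its
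six components solve $\Delta v+k^2v=0$. For $k>0$ we use two classical facts, see
\cite[Chapter~6]{CK}. First, the Silver-M\"uller condition holds if and only if each
component satisfies the Sommerfeld condition $x\cdot\nabla v-\rmi k|x|v\to0$.
Second, by \emph{Rellich's lemma}, if $(\bE,\bH)$ itself satisfies the
Silver-M\"uller condition and
$\Re\int_{\partial B_R}\nu\cdot(\bE\wedge\overline{\bH})=0$ for some $R>R_0$, then
it vanishes outside $B_R$.

\section{Properties of solutions and classes of admissible scatterers}\label{sec3}

\subsection{Properties of solutions}

In this subsection no regularity is required of $\Sigma$, $\epsilon$ or $\mu$. We
fix a real $\chi\in C_0^\infty(B_{R_0+1/4})$ equal to $1$ near
$\overline{B_{R_0}}$. We set $A=B_{R_0+1/4}\setminus\overline{B_{R_0}}$,
$g_k(x)=\rme^{\rmi k|x|}/(4\pi|x|)$, and
\[
N_k(x,y)=-2\nabla_y\big(g_k(x-y)\big)\cdot\nabla\chi(y)-g_k(x-y)\Delta\chi(y).
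\]

\begin{lem}
Let $\bF$ be a solution. For any real $\zeta\in C_0^\infty(\R^3)$,
\begin{equation}\label{energy}
\langle\nabla\zeta\wedge\bE,\bH\rangle=
\rmi\,(\Re k-\rmi\Im k)\langle\mu\bH,\zeta\bH\rangle
-\rmi k\langle\epsilon\bE,\zeta\bE\rangle.
\end{equation}
Moreover, for $|x|\geq R_0+1/2$ and with $c$ depending on $R_0$ only,
\begin{equation}\label{rep}
\bF^s(x)=\int_AN_k(x,y)\bF^s(y)\,\rmd y,\qquad
|\bF^s(x)|\leq c\,\frac{1+|k|}{|x|}\,\|\bF^s\|_A.
\end{equation}
\end{lem}

\begin{proof}
For \eqref{energy}, use \eqref{green} with $u=\zeta\bE$ and with $\phi$ equal to
$\bH$ times a cutoff which is $1$ near the support of $\zeta$, and insert the
Maxwell equations.

If $v$ is a component of $\bF^s$, then
$-(\Delta+k^2)((1-\chi)v)=2\nabla\chi\cdot\nabla v+v\Delta\chi$ in $\R^3$. Since $v$
satisfies the Sommerfeld condition, or is square integrable if $\Im k>0$, we have
$(1-\chi)v=g_k*(2\nabla\chi\cdot\nabla v+v\Delta\chi)$. An integration by parts
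gives the formula in \eqref{rep}. The bound follows because
$|x-y|\geq|x|/(4R_0+2)\geq1/4$ for $y\in A$.
\end{proof}

\begin{lem}\label{absorption}
If $\Re k>0$ and $\Im k>0$, then a solution exists.
\end{lem}

\begin{proof}
The form
$a(\phi,u)=k^{-1}\langle\nabla\wedge\phi,\mu^{-1}\nabla\wedge u\rangle
-k\langle\phi,\epsilon u\rangle$ is bounded on $H_0(\curl,G)$, and $-\Im a(u,u)$ is
at least a positive multiple of $\|u\|^2_{H(\curl,G)}$. Let
$\mathcal Lu=\nabla\wedge(\mu^{-1}\nabla\wedge u)-k^2\epsilon u$. The field
$\mathcal L((1-\chi)\bE^i)$ is smooth and compactly supported in $A$. By the
Lax-Milgram lemma there is $u\in H_0(\curl,G)$ such that $\bE=u+(1-\chi)\bE^i$
satisfies $\mathcal L\bE=0$ in $G$. Then $\bE$ and
$\bH=(\rmi k\mu)^{-1}\nabla\wedge\bE$ form a solution.
\end{proof}

\subsection{Classes of admissible scatterers}

We recall the surfaces used in \cite{MR,LPRX,LRX}. A compact set $K$ is a
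\emph{mildly Lipschitz surface} if each $x\in K$ has a chart
$\Phi_x:B_r(x)\to\R^3$, bi-Lipschitz onto its image with constant $L$, such that
$\Phi_x(x)=0$, $\Phi_x(K\cap B_r(x))$ lies in the plane $\{y_3=0\}$, and one of the
following holds. Either $\Phi_x(K\cap B_r(x))$ contains a neighbourhood of $0$ in
this plane, and $x$ is called an \emph{interior point}, or
\[
\Phi_x(K\cap B_r(x))=\Phi_x(B_r(x))\cap\{y_3=0,\ y_2\geq0\},
\]
and $x$ is called a \emph{boundary point}.

\begin{defn}\label{surfaces}
The class $\tilde{\mathcal B}$ consists of the finite unions
$K=\bigcup_iK^i\subset\overline{B_{R_0}}$ of mildly Lipschitz surfaces with the
following property. If $x\in K^i$ is at distance at least $t>0$ from all boundary
points of $K^i$, then $\dist(x,K^j)\geq\omega(t)$ for any $j\neq i$.
\end{defn}

By \cite[Lemma~3.8]{MR}, the class $\tilde{\mathcal B}$ is compact in the Hausdorff
distance. We now let $Q=(-1,1)^2\times(0,1)$ and $\Gamma=[-1,1]^2\times\{0\}$.

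\begin{defn}\label{scatterers}
The class $\mathcal S$ consists of the compact sets
$\Sigma\subset\overline{B_{R_0}}$ with the following two properties.
\begin{enumerate}[i)]
\item Let $x\in\partial\Sigma$ and let $U$ be a connected component of
$G\cap B_{r_1}(x)$ with $x\in\partial U$. Then there are an open set $U'$, with
$U\subset U'\subset G$, and a bi-$W^{1,\infty}$ mapping $T:Q\to U'$ with constant
$\tilde C$, such that for $0<s<r_1$
\begin{equation}\label{margin}
\dist(T^{-1}(z),\partial Q\setminus\Gamma)\geq\omega(s)
\quad\text{for any }z\in U\cap B_{r_1-s}(x).
\end{equation}
\item If $B_t(x_1)\cup B_t(x_2)\subset G$ and $0<s<\delta(t)$, then $x_1$ and $x_2$
are joined by a curve whose open $s$-neighbourhood lies in $G$.
\end{enumerate}
\end{defn}

The class $\hat{\mathcal B}_{scat}$ of \cite[Definitions~3.9 and~3.12]{LRX} is
obtained by requiring in addition that $\partial\Sigma\in\tilde{\mathcal B}$, that
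$T(0)=x$, and that $\partial U\cap B_{r_1}(x)\subset T(\Gamma)\subset\partial G$.
Hence $\hat{\mathcal B}_{scat}\subset\mathcal S$. We do not need the additional
requirements, and we work in $\mathcal S$.

\section{A Hardy inequality for $H(\mathrm{curl})$ spaces and a div-curl lemma on
varying domains}\label{sec4}

We first observe that integrability against $\rho^{-2}$ forces the boundary
condition, for any compact $\Sigma$. For $0<t<1/2$ let
\[
\eta_t=\min\{1,\max\{0,\rho/t-1\}\}.
\]
This Lipschitz function is $0$ where $\rho\leq t$ and $1$ where $\rho\geq2t$, and
$\rho|\nabla\eta_t|\leq2$.

\begin{lem}\label{cutoff}
If $w\in H(\curl,G)$ and $\|w/\rho\|_G<\infty$, then $w\in H_0(\curl,G)$. If
$\varphi\in H^1(G)$ and $\|\varphi/\rho\|_G<\infty$, then $\varphi\in H^1_0(G)$.
\end{lem}

\begin{proof}
As $t\to0$, we have $\|\nabla\eta_t\wedge w\|_G\leq2\|w/\rho\|_{\{0<\rho\leq2t\}}\to0$.
Hence $\eta_tw\to w$ in $H(\curl,G)$. Since $\eta_tw$ vanishes near $\Sigma$, it lies
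in $H_0(\curl,G)$, by truncation at infinity and mollification. The proof for
$\varphi$ is the same, with $\varphi\nabla\eta_t$ in place of $\nabla\eta_t\wedge w$.
\end{proof}

For admissible scatterers the converse holds up to a gradient.

\begin{thm}\label{hardy}
Let $\Sigma\in\mathcal S$. For any $u\in H_0(\curl,G)$ there exists
$\varphi\in H^1_0(G)$, vanishing outside $B_{R_0+1+r_1}$, such that
\begin{equation}\label{hardyest}
\|\varphi/\rho\|_G+\|(u-\nabla\varphi)/\rho\|_G\leq C\|u\|_{H(\curl,G)},
\end{equation}
where $C$ depends on $R_0$, $r_1$, $\tilde C$ and $\omega(r_1/2)$ only.
\end{thm}

\begin{proof}
All constants $C$ below have this dependence.

\emph{Step I: the box.} Let $Ph(y)=\int_0^{y_3}h(y_1,y_2,s)\,\rmd s$. Hardy's
inequality in the variable $y_3$ reads $\|(Ph)/y_3\|_Q\leq2\|h\|_Q$. Given
$v\in C_0^\infty(Q,\mathbb C^3)$, we set $\psi=Pv_3$. Then
\[
v_j-\partial_j\psi=P(\partial_3v_j-\partial_jv_3),\qquad j=1,2,3,
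\]
and therefore
\begin{equation}\label{box}
\|\psi/y_3\|_Q\leq2\|v\|_Q,\qquad
\|(v-\nabla\psi)/y_3\|_Q\leq2\|\nabla\wedge v\|_Q.
\end{equation}
By mollification, for any $v\in H(\curl,Q)$ with compact support in $Q$, the function
$\psi=Pv_3$ belongs to $H^1(Q)$ and satisfies \eqref{box}.

\emph{Step II: a small ball.} Let $B$ be a ball of radius $r_1/4$ which meets
$\Sigma$, and let $W$ be a connected component of $B\cap G$. Since $B$ is connected
and $W\neq B$, there is a point $x\in B\cap\partial W$. It does not belong to $G$,
because $W$ is open and relatively closed in $B\cap G$. Thus $x\in\partial\Sigma$.
Moreover $W\subset B_{r_1/2}(x)$, so $W$ lies in a component $U$ of
$G\cap B_{r_1}(x)$, and $x\in\partial U$. We fix a corresponding mapping $T:Q\to U'$
and claim that
\begin{equation}\label{weight}
y_3\leq C\rho(T(y))\quad\text{for any }y\in T^{-1}(W).
\end{equation}
Consider the half-open segment from $T(y)$ to a nearest point of $\partial U'$. It
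lies in $U'$, and its length is at most $\dist(T(y),\Sigma)$, since $U'\subset G$.
Its preimage is a curve, at most $\tilde C$ times as long, which starts at $y$ and
leaves every compact subset of $Q$. Together with \eqref{margin}, this gives
\[
\min\{y_3,\omega(r_1/2)\}\leq\dist(y,\partial Q)\leq\tilde C\,\dist(T(y),\Sigma).
\]
As $y_3<1$, the claim follows.

Let $u\in C_0^\infty(W,\mathbb C^3)$ and let $v=J^{\top}(u\circ T)$, where $J$ is the
Jacobian matrix of $T$. Then $v$ has compact support in $Q$ and
\[
\partial_iv_j-\partial_jv_i=\sum_{l,m}
\big((\partial_lu_m-\partial_mu_l)\circ T\big)\,\partial_iT_l\,\partial_jT_m.
\]
For smooth $T$ this is the chain rule, and the general case follows by mollifying
$T$. Hence $\|v\|_{H(\curl,Q)}\leq C\|u\|_{H(\curl,W)}$. Take $\psi$ from Step~I and
set $\varphi=\psi\circ T^{-1}$ on $W$. Then $\varphi\in H^1(W)$ and
$J^{\top}((u-\nabla\varphi)\circ T)=v-\nabla\psi$ on $T^{-1}(W)$. By \eqref{box},
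\eqref{weight} and a change of variables,
\begin{equation}\label{local}
\|\varphi/\rho\|_W^2+\|(u-\nabla\varphi)/\rho\|_W^2\leq C\|u\|^2_{H(\curl,W)}.
\end{equation}
If $u\in C_0^\infty(B\cap G,\mathbb C^3)$, we do this on each component and add the
estimates. We obtain $\varphi\in H^1(B\cap G)$, depending linearly on $u$, which
satisfies \eqref{local} with $B\cap G$ in place of $W$ and with the same constant.

\emph{Step III: patching.} Independently of $\Sigma$, fix finitely many balls $B^j$
of radius $r_1/4$, centred in $\overline{B_{R_0+1}}$, and real functions
$\chi_j\in C_0^\infty(B^j)$ such that $\sum_j\chi_j^2=1$ on $B_{R_0+1}$. Let
$u\in C_0^\infty(G,\mathbb C^3)$. If $B^j$ meets $\Sigma$, let $\varphi_j$ be the
function which Step~II associates to $\chi_ju$. Otherwise let $\varphi_j=0$, and
notice that $|\chi_j|\leq C\rho$, because $\chi_j$ vanishes on $\Sigma$. In both cases
\[
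\|\varphi_j/\rho\|_{B^j\cap G}+\|(\chi_ju-\nabla\varphi_j)/\rho\|_{B^j\cap G}
\leq C\|u\|_{H(\curl,G)}.
\]
The function $\varphi=\sum_j\chi_j\varphi_j\in H^1(G)$ satisfies
\[
u-\nabla\varphi=\Big(1-\sum_j\chi_j^2\Big)u
+\sum_j\big(\chi_j(\chi_ju-\nabla\varphi_j)-\varphi_j\nabla\chi_j\big).
\]
Since $\rho=1$ outside $B_{R_0+1}$, we get \eqref{hardyest}, and $\varphi\in H^1_0(G)$
by Lemma~\ref{cutoff}. The map $u\mapsto\varphi$ is linear and, as $\rho\leq1$,
\eqref{hardyest} also bounds $\varphi$ in $H^1(G)$. So the map and the estimate
extend to $H_0(\curl,G)$ by density.
\end{proof}

We need the simplest form of the div-curl lemma of \cite{Mur,Tar}, and we recall its
proof.

\begin{lem}\label{divcurl}
Let $h_n\rightharpoonup h$ and $v_n\rightharpoonup v$ weakly in
$L^2(\R^3,\mathbb C^3)$, with supports in a fixed ball. If $\nabla\cdot h_n$ and
$\nabla\wedge v_n$ are bounded in $L^2(\R^3)$, then
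$\langle h_n,v_n\rangle\to\langle h,v\rangle$.
\end{lem}

\begin{proof}
Subtracting the limits, we may assume $h=v=0$. The Fourier transforms $\hat h_n$,
$\hat v_n$ then tend to $0$ pointwise and boundedly, so the frequencies $|\xi|\leq M$
contribute $o(1)$ to $\langle\hat h_n,\hat v_n\rangle$, for any fixed $M$. The other
frequencies contribute $O(1/M)$, uniformly in $n$, because
$|\xi|\,|\overline{\hat h_n}\cdot\hat v_n|\leq
|\xi\cdot\hat h_n|\,|\hat v_n|+|\hat h_n|\,|\xi\wedge\hat v_n|$.
\end{proof}

\begin{prop}\label{varying}
Let $\Sigma_n\in\mathcal S$ converge to a compact set $\Sigma$. Let
$u_n\in H_0(\curl,G_n)$ be bounded in $H(\curl,\R^3)$ and supported in a fixed ball,
and let $u_n\rightharpoonup u$ weakly in $L^2(\R^3,\mathbb C^3)$. Then the following
hold.
\begin{enumerate}[\rm A)]
\item $u\in H_0(\curl,G)$.
\item If $f_n\rightharpoonup f$ weakly in $L^2(B_R,\mathbb C^3)$ for any $R$, and
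$\nabla\cdot f_n=0$ in $G_n$, then $\langle f_n,u_n\rangle\to\langle f,u\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{hardy} we can write
\[
u_n=w_n+\nabla\varphi_n,\qquad\varphi_n=\rho_na_n\in H^1_0(G_n),\qquad w_n=\rho_nb_n,
\]
where $a_n$ and $b_n$ are bounded in $L^2(\R^3)$ and supported in a fixed ball $B_R$.
In particular, $\varphi_n$ is bounded in $H^1(\R^3)$ and $w_n$ in $H(\curl,\R^3)$.
Since the limit in B) is prescribed, we may pass to subsequences, and we assume that
$a_n\rightharpoonup a$ and $b_n\rightharpoonup b$. As $\rho_n\to\rho$ uniformly,
\[
\varphi_n\rightharpoonup\varphi=\rho a\ \text{ in }H^1(\R^3),\qquad
w_n\rightharpoonup w=\rho b\ \text{ in }H(\curl,\R^3).
\]
Both limits vanish on $\Sigma$, and Lemma~\ref{cutoff} gives $\varphi\in H^1_0(G)$ and
$w\in H_0(\curl,G)$. Since $u=w+\nabla\varphi$, part A) is proved.

In part B) we have $\nabla\cdot f=0$ in $G$. Thus
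$\langle f_n,\nabla\varphi_n\rangle=\langle f,\nabla\varphi\rangle=0$, and it remains
to show that $\langle f_n,w_n\rangle\to\langle f,w\rangle$. Fix $t\in(0,1/2)$ and let
$\eta_t$ be the cutoff associated to $\Sigma$. For large $n$ we have $\rho_n\leq3t$
wherever $\eta_t\neq1$, hence
\begin{equation}\label{layer}
|\langle f_n,(1-\eta_t)w_n\rangle|+|\langle f,(1-\eta_t)w\rangle|\leq Ct,
\end{equation}
with $C$ independent of $n$ and $t$. Take $\sigma\in C_0^\infty(G)$ equal to $1$ on
$\overline{B_R}\cap\{\rho\geq t\}$. For large $n$ we have
$\nabla\cdot(\sigma f_n)=\nabla\sigma\cdot f_n$ in $\R^3$. Lemma~\ref{divcurl}, applied
to $\sigma f_n$ and $\eta_tw_n$, gives
$\langle f_n,\eta_tw_n\rangle\to\langle f,\eta_tw\rangle$. In view of \eqref{layer},
we conclude by letting $t\to0$.
\end{proof}

\section{Stability of solutions of the scattering problem}\label{sec5}

The coefficients are those of \cite[Definition~5.1]{LRX}.

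\begin{defn}\label{coeff}
A pair $(\epsilon,\mu)$ satisfying \eqref{ell} belongs to $\mathcal N$ if there is
$K\in\tilde{\mathcal B}$ with the following properties. On the unbounded component of
$\R^3\setminus K$ the pair equals $(I_3,I_3)$. On each bounded component it agrees
with a pair of $L$-Lipschitz functions from $\overline{B_{R_0+1}}$ to the real
symmetric matrices.
\end{defn}

We call $\theta=(\Sigma,\epsilon,\mu,k,\bp,\bd)$ \emph{admissible} if
\[
\Sigma\in\mathcal S,\quad(\epsilon,\mu)\in\mathcal N,\quad
\underline k\leq k\leq\overline k,\quad|\bp|\leq1,\quad\bd\in\mathbb S^2.
\]
We write $\theta_n\to\theta$ if $\Sigma_n\to\Sigma$,
$(k_n,\bp_n,\bd_n)\to(k,\bp,\bd)$, and $(\epsilon_n-\epsilon,\mu_n-\mu)\to0$ in
$L^1(\R^3)$ with $(\epsilon,\mu)\in\mathcal N$. We do not ask that
$\Sigma\in\mathcal S$. By \eqref{ell}, $L^1$ may equivalently be replaced by any
$L^p$ with $1\leq p<\infty$, and by dominated convergence
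\begin{equation}\label{mult}
\epsilon_nh\to\epsilon h\ \text{ and }\ \mu_nh\to\mu h\ \text{ in }L^2(B_R)
\quad\text{for any }h\in L^2(B_R,\mathbb C^3).
\end{equation}

The next two lemmas are not new, compare \cite[Lemmas~5.2 and~5.3]{LRX}. Direct
proofs are given in the Appendix.

\begin{lem}\label{ucp}
Let $(\epsilon,\mu)\in\mathcal N$ and $k>0$. If $\bF\in L^2_{loc}(D,\mathbb C^6)$
solves the Maxwell equations in a connected open set $D$ and vanishes on a nonempty
open subset, then $\bF=0$ in $D$.
\end{lem}

\begin{lem}\label{compact}
Any sequence of admissible data has a convergent subsequence. Any limit of sets of
$\mathcal S$ has connected complement.
\end{lem}

Existence, bounds and stability all follow from one proposition.

\begin{prop}\label{main}
Let $\theta_n\to\theta$, where $\Sigma_n\in\mathcal S$, $\Re k_n>0$, $\Im k_n\geq0$,
and $k>0$. Suppose that $\bF_n$ is a solution with data $\theta_n$. Then there is
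exactly one solution $\bF$ with data $\theta$, and $\bF_n\to\bF$ in
$L^2(B_R,\mathbb C^6)$ for any $R>0$.
\end{prop}

\begin{proof}
\emph{Step I: uniqueness.} The difference $(\bE,\bH)$ of two solutions with data
$\theta$ is a solution with $\bp=0$. Since $k$ is real, \eqref{energy} gives
$\Re\int\nabla\zeta\cdot(\bE\wedge\overline{\bH})=0$. Letting radial functions
$\zeta$ approximate the characteristic function of $B_{R_0+1}$, we find that
$\Re\int_{\partial B_{R_0+1}}\nu\cdot(\bE\wedge\overline{\bH})=0$. By Rellich's lemma
the fields vanish outside $B_{R_0+1}$. As $G$ is connected by Lemma~\ref{compact},
they vanish in $G$ by Lemma~\ref{ucp}.

\emph{Step II: weak limits.} In this step and the next we assume that
$\|\bF_n\|_{B_{R_0+1}}$ is bounded. By \eqref{rep}, $\bF_n$ is bounded in every
$L^2(B_R)$, so along a subsequence $\bF_n\rightharpoonup\bF$ weakly in every
$L^2(B_R)$. By \eqref{mult}, also $\epsilon_n\bE_n\rightharpoonup\epsilon\bE$ and
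$\mu_n\bH_n\rightharpoonup\mu\bH$. Hence $\bF$ solves the Maxwell equations in $G$.

By \eqref{bc}, the equation $\nabla\wedge\bE_n=\rmi k_n\mu_n\bH_n$ holds in the whole
of $\R^3$, and so does $\nabla\wedge\bE=\rmi k\mu\bH$. Part A) of
Proposition~\ref{varying}, applied to $u_n=\zeta\bE_n$, shows that $\bE$ satisfies
\eqref{bc}. In particular $\bE$ and $\nabla\wedge\bE$, hence also $\bH$, vanish
almost everywhere on $\Sigma$.

For fixed $x$ with $|x|\geq R_0+1/2$, we have $N_{k_n}(x,\cdot)\to N_k(x,\cdot)$
uniformly on $A$. By \eqref{rep}, in this region $\bF^s_n(x)$ converges pointwise and
boundedly to $\int_AN_k(x,y)\bF^s(y)\,\rmd y$. Therefore
\begin{equation}\label{outside}
\bF_n\to\bF\quad\text{strongly in }L^2(B_R\setminus B_{R_0+1/2})\text{ for any }R,
\end{equation}
and $\bF^s$ is given there by the integral. So $\bF^s$ inherits the Sommerfeld
condition from $g_k$ and its first derivatives. We have shown that $\bF$ is a
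solution with data $\theta$. By Step~I, the whole sequence converges weakly to it.

\emph{Step III: strong convergence.} Let $\zeta\in C_0^\infty(\R^3)$ be nonnegative
and equal to $1$ on $B_{R_0+1}$. By the second Maxwell equation,
$\nabla\cdot(\epsilon_n\bE_n)=0$ in $G_n$. Part B) of Proposition~\ref{varying} yields
\[
\langle\epsilon_n\bE_n,\zeta\bE_n\rangle\to\langle\epsilon\bE,\zeta\bE\rangle.
\]
By \eqref{outside}, the left hand side of \eqref{energy} for $\bF_n$ converges to the
one for $\bF$. Since $k\neq0$, it follows that
$\langle\mu_n\bH_n,\zeta\bH_n\rangle\to\langle\mu\bH,\zeta\bH\rangle$ as well. Now
\begin{multline*}
\lambda_0\|\bE_n-\bE\|^2_{B_{R_0+1}}
\leq\langle\epsilon_n(\bE_n-\bE),\zeta(\bE_n-\bE)\rangle\\
=\langle\epsilon_n\bE_n,\zeta\bE_n\rangle-2\Re\langle\epsilon_n\bE_n,\zeta\bE\rangle
+\langle\epsilon_n\bE,\zeta\bE\rangle\to0,
\end{multline*}
and the same computation applies to $\bH_n$ and $\mu_n$. With \eqref{outside}, this
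proves the proposition for bounded sequences.

\emph{Step IV: boundedness.} Suppose that $m_n=\|\bF_n\|_{B_{R_0+1}}\to\infty$ along a
subsequence. Then $\bF_n/m_n$ is a solution with polarisation $\bp_n/m_n\to0$, and has
norm $1$ in $L^2(B_{R_0+1})$. By Steps~II and~III it converges strongly there to a
solution with polarisation $0$. This solution vanishes by Step~I, a contradiction.
\end{proof}

We can now prove the two main results. Since
$\hat{\mathcal B}_{scat}\subset\mathcal S$, they contain Theorems~5.5 and~5.6 of
\cite{LRX}, respectively.

\begin{thm}\label{bounds}
For any admissible data, problem \eqref{scat} has exactly one solution, and
\begin{equation}\label{b1}
\|\bE\|_{B_{R_0+1}\setminus\Sigma}+\|\bH\|_{B_{R_0+1}\setminus\Sigma}\leq C,
\end{equation}
where $C$ depends on the a priori data only. Moreover,
\begin{align}
\|\bE\|_{B_R\setminus\Sigma}+\|\bH\|_{B_R\setminus\Sigma}&\leq C_R
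&&\text{for }R\geq R_0+1,\label{b2}\\
|\bE^s(x)|+|\bH^s(x)|&\leq C'|x|^{-1}&&\text{for }|x|\geq R_0+1/2,\label{b3}
\end{align}
where $C'$ depends on $C$, $R_0$ and $\overline k$ only, and $C_R$ on these and on $R$
only.
\end{thm}

\begin{proof}
Existence follows by limiting absorption. Lemma~\ref{absorption} provides solutions
with $k$ replaced by $k+\rmi/n$, the other data being unchanged, and
Proposition~\ref{main} then gives existence and uniqueness for $k$.

If \eqref{b1} failed for every $C$, there would be admissible data $\theta_n$ whose
solutions satisfy $\|\bF_n\|_{B_{R_0+1}}\to\infty$. By Lemma~\ref{compact} a
subsequence of $\theta_n$ converges, and this contradicts Proposition~\ref{main}.
Finally $|\bF^i|\leq2\overline k$, so \eqref{b3} follows from \eqref{b1} and
\eqref{rep}, and \eqref{b2} follows from \eqref{b1} and \eqref{b3}.
\end{proof}

\begin{thm}\label{stability}
Let $\theta_n$ be admissible data with $\theta_n\to\theta$, as is always the case up
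to a subsequence. Let $(\bE_n,\bH_n)$ be the corresponding solutions. Then
\eqref{scat} has exactly one solution $(\bE,\bH)$ with data $\theta$. If the fields
and their curls are extended by zero on the respective scatterers, then for any $R>0$
\[
(\bE_n,\bH_n)\to(\bE,\bH)\quad\text{and}\quad
(\nabla\wedge\bE_n,\nabla\wedge\bH_n)\to(\nabla\wedge\bE,\nabla\wedge\bH)
\]
in $L^2(B_R,\mathbb C^6)$. In particular, the fields converge in $H(\curl,D)$ for any
bounded open set $D$ with $\overline D\subset G$.
\end{thm}

\begin{proof}
The solutions $(\bE_n,\bH_n)$ exist by Theorem~\ref{bounds}. Proposition~\ref{main}
gives $(\bE,\bH)$ and the convergence of the fields. The extended curls equal
$\rmi k_n\mu_n\bH_n$ and $-\rmi k_n\epsilon_n\bE_n$, so they converge by \eqref{ell}
and \eqref{mult}. Lastly, $D\subset G_n$ for large $n$.
\end{proof}

\begin{rem}
If every $\Sigma_n$ lies in $\hat{\mathcal B}_{scat}$, then so does $\Sigma$, see
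\cite[Section~2]{LPRX}. This fact was not needed, because the charts were used only
for one scatterer at a time and never passed to the limit.
\end{rem}

\appendix
\section*{Appendix}

For Lemma~\ref{ucp} we use the following theorem of Nguyen and Wang, \cite{NW}, also
recalled in \cite[Section~2]{BCT}. \emph{Let $k>0$ and let $\epsilon$, $\mu$ be real
symmetric, bounded, uniformly positive definite and Lipschitz in a connected open set
$V$. An $L^2_{loc}$ solution of the Maxwell equations in $V$ which vanishes on a
nonempty open subset vanishes in $V$.} The way of crossing an interface is that of
\cite{BCT}.

\begin{proof}[Proof of Lemma~\textnormal{\ref{ucp}}]
Let $K=\bigcup_iK^i$ be as in Definition~\ref{coeff}. It is compact and has measure
zero. On each component of $\R^3\setminus K$, the coefficients agree with a pair which
is Lipschitz and uniformly elliptic on all of $\R^3$. To see this, compose the given
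pair with the nearest point projections onto $\overline{B_{R_0+1}}$ and onto the
convex set of symmetric matrices $\{\lambda_0I_3\leq a\leq\lambda_1I_3\}$.

Let $Y$ be the set of boundary points of the surfaces $K^i$. By invariance of domain,
a point of $K^i$ is interior exactly when it has a neighbourhood in $K^i$ homeomorphic
to an open disc. So $Y$ is compact, and the chart at a boundary point of $K^i$ maps
the nearby boundary points of $K^i$ into a line. Thus $Y$ is covered by finitely many
Lipschitz images of subsets of $\R$, and the rays from any point $x\notin Y$ which
meet $Y$ fill a set of measure zero. It follows that, in any ball $B$, two points of
$B\setminus Y$ can both be joined to almost any point of $B$ by segments avoiding
$Y$. By a chain of balls, $D\setminus Y$ is connected.

Let $Z$ be the largest open subset of $D$ on which $\bF=0$, and let
$x\in\overline Z\cap(D\setminus Y)$. There is a connected open neighbourhood
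$V\subset D$ of $x$ such that $V\setminus K$ has at most two components. Indeed, if
$x\notin K$ we take a small ball. Otherwise $x$ is an interior point of some $K^i$, at
positive distance from the other surfaces by Definition~\ref{surfaces}, and we take
$V=\Phi_x^{-1}(B_s)$ with $s$ small.

The set $Z$ meets a component of $V\setminus K$, and $\bF$ vanishes on this component
by \cite{NW}. If there is a second component, then $\bF$ solves in all of $V$ the
Maxwell equations with the Lipschitz pair of that component, since $\bF=0$ almost
everywhere on the rest of $V$. By \cite{NW} again, $\bF=0$ in $V$. In either case
$x\in Z$. So $Z\setminus Y$ is nonempty, open and closed in $D\setminus Y$, and
$\bF=0$ almost everywhere in $D$.
\end{proof}

\begin{proof}[Proof of Lemma~\textnormal{\ref{compact}}]
Along a subsequence $\Sigma_n$, $k_n$, $\bp_n$ and $\bd_n$ converge. By the compactness
of $\tilde{\mathcal B}$, we may also assume that the sets $K_n$ associated to
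$(\epsilon_n,\mu_n)$ converge to some $K\in\tilde{\mathcal B}$.

Choose a point $x_D$ in each of the countably many components $D$ of
$\R^3\setminus K$, with $|x_D|>R_0$ for the unbounded one. For large $n$ we have
$x_D\notin K_n$. Let $a_{n,D}$ be the $L$-Lipschitz pair, possibly $(I_3,I_3)$, of the
component of $\R^3\setminus K_n$ containing $x_D$. By \eqref{ell}, $a_{n,D}(x_D)$ is
bounded. By the Arzel\`a-Ascoli theorem and a diagonal argument, we may assume that,
for each $D$, $a_{n,D}$ converges uniformly to an $L$-Lipschitz pair $a_D$. For the
unbounded component, $a_{n,D}=a_D=(I_3,I_3)$.

Any compact connected subset of $D$ containing $x_D$ avoids $K_n$ for large $n$, and
then $(\epsilon_n,\mu_n)=a_{n,D}$ almost everywhere on it. Such sets exhaust $D$, and
$K$ has measure zero. So $(\epsilon_n,\mu_n)$ converges almost everywhere to the pair
which equals $a_D$ on each $D$. This pair lies in $\mathcal N$, and the differences
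tend to $0$ in $L^1$ by \eqref{ell}.

Finally, let $\Sigma_n\in\mathcal S$ converge to $\Sigma$, and let $x_1,x_2\in G$.
Choose $t>0$ with $B_{2t}(x_1)\cup B_{2t}(x_2)\subset G$, then
$0<s<\min\{t,\delta(t)\}$, and then $n$ such that the Hausdorff distance between
$\Sigma_n$ and $\Sigma$ is less than $s$. We have $B_t(x_1)\cup B_t(x_2)\subset G_n$.
By Definition~\ref{scatterers}, some curve joins $x_1$ to $x_2$ and stays at distance
at least $s$ from $\Sigma_n$. This curve lies in $G$, so $G$ is connected.
\end{proof}

\end{document}
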